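\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title{The optimal weak rate of convergence for the Euler--Maruyama scheme with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler--Maruyama scheme for uniformly elliptic SDEs with bounded $\alpha$-H\"older drift. For multiplicative noise and $\alpha$-H\"older test functions we raise the known weak rate from almost $(1+\alpha)/2$ to $(1/2+\alpha)\wedge1$, with a logarithm at $\alpha=1/2$. Neither the exponent nor the logarithm can be improved. This is a special case of a bound for drift in $C^\alpha$, diffusion matrix in $C^\beta$ and test functions in $C^\gamma$, which in dimension $d\ge2$ is optimal for all $\alpha\in[0,1)$, $\beta\in(0,2]$, $\gamma\in[0,1]$. In particular, the classical rate $\alpha/2$ for $\alpha$-H\"older coefficients is doubled. In dimension one there is a further cancellation: if $\beta=2$, Lipschitz test functions give rate $1$ for every bounded measurable drift.
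\end{abstract}
\tableofcontents

\section{Introduction}
Let $W$ be a $d$-dimensional Wiener process, and let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be measurable. Our aim is to compare, at time $1$, the law of the solution of
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,
\end{equation}
with that of its Euler--Maruyama approximation
\begin{equation}\label{scheme}
dX^n_t=b(X^n_{\kappa(t)})\,dt+\sigma(X^n_{\kappa(t)})\,dW_t,\qquad X^n_0=x_0 .
\end{equation}
Here $n\ge2$ and $\kappa(t)=\lfloor nt\rfloor/n$. We put $a=\sigma\sigma^T$ and assume the following throughout.

\begin{assumption}\label{ass}
For some $\alpha\in[0,1)$, $\beta\in(0,2]$ and $K\ge1$ we have $\|b\|_{C^\alpha}\le K$, $\|a\|_{C^\beta}\le K$ and $a\ge K^{-1}I$.
\end{assumption}

For $\alpha=0$ the drift is only bounded and measurable. Under Assumption \ref{ass}, equation \eqref{sde} has a unique weak solution \cite{SV}.

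\subsection{Literature}
For smooth data the weak rate is $1$, and the error expansion of Talay and Tubaro \cite{TT} shows that in general it is no better. Bally and Talay \cite{BT} extended this to measurable test functions. When $a$ and $b$ are $\alpha$-H\"older, Mikulevi\v{c}ius and Platen \cite{MP} proved rate $\alpha/2$ for test functions in $C^{2+\alpha}$. Konakov and Menozzi \cite{KM} obtained almost the same rate for the densities.

The starting point of this paper is the theorem of Holland \cite{H}: if $\sigma\in C^2$, and the drift and the test function are in $C^\alpha$ with $\alpha\in(0,1)$, then the weak error is $O(n^{-(1+\alpha)/2+\eps})$ for every $\eps>0$. To our knowledge this is the best rate available for multiplicative noise.

More is known for additive noise, where the following works also allow time-dependent drift. For bounded measurable $b$, Bencheikh and Jourdain \cite{BJ} proved rate $1/2$ in total variation. They reached rate $1$, up to a logarithm, under a condition on $\operatorname{div}b$, which for $d=1$ covers drifts of bounded variation. For $b\in C^\alpha$, Fitoussi and Menozzi \cite{FM} proved rate $(1+\alpha)/2$ for the densities. The work closest to ours is that of Jourdain and Menozzi \cite{JM}, on additive stable noise. In the Brownian case, with drift and test function in $C^\alpha$, they obtain rate $(1/2+\alpha)\wedge1$, with a logarithmic correction at $\alpha=1/2$. Thus for $\sigma=I$ and test functions in $C^0$ or $C^\alpha$, the upper bound in Theorem \ref{main} below is due to \cite{BJ,FM,JM}.

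What we add is the treatment of multiplicative noise of any H\"older regularity, matching lower bounds, and the better rate in dimension one. We have not found the last two in the literature even for additive noise. Our examples are built from Weierstrass functions, which Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMY} used for lower bounds on the strong error.

\subsection{On the method of proof}
As in \cite{TT,H}, the Kolmogorov equation turns the weak error into a sum of local errors, each integrated against the law of the scheme. Following an idea from \cite{BT}, we replace this law by the law of $X$, at the price of a term which is a product of two errors. The local errors oscillate on the scale $n^{-1/2}$, so the regularity of the law of $X$ gives an additional gain. A duality of this kind is also the source of the improvement in \cite{JM}.

To avoid any loss in the exponent we work one dyadic frequency at a time. The regularity of the law is obtained by freezing the coefficients, in the spirit of the parametrix method and of \cite{DR}. Stochastic sewing and Malliavin calculus are not needed. For the lower bounds we compute the Fourier coefficients of both laws to leading order. The improvement in dimension one comes from the fact that the worst term is an antisymmetric bilinear form evaluated at $(b,b)$.

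\subsection{Notation}
\subsubsection{H\"older spaces}
We write $C^0$ for the bounded measurable functions, with supremum norm $\|f\|=\|f\|_0$. For $\rho>0$ and $k=\lceil\rho\rceil-1$, the space $C^\rho$ consists of the functions with bounded derivatives up to order $k$ whose $k$-th derivatives are $(\rho-k)$-H\"older. Its norm is $\|f\|_\rho$. As in \cite{H}, $C^1$ therefore means bounded and Lipschitz. Functions may be complex valued.

\subsubsection{Dyadic blocks}
The letters $\la,\mu$ range over $\{1,2,4,\dots\}$. Let $\cS_\la$ be the space of bounded continuous functions with Fourier support in $\{\la/2\le|\xi|\le2\la\}$, or in $\{|\xi|\le2\}$ if $\la=1$. Let $\Delta_\la$ be the Littlewood--Paley blocks, so that $\Delta_\la f\in\cS_\la$ and $f=\sum_\la\Delta_\la f$. We use the standard bounds \cite[Chapter 2]{BCD}
\[
\|\Delta_\la f\|\le N\la^{-\rho}\|f\|_\rho,\qquad \|\nabla^m\phi\|\le N\la^m\|\phi\|\quad(\phi\in\cS_\la).
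\]
We fix even Schwartz functions $\psi_\la$ such that $\psi_\la*\phi=\phi$ for $\phi\in\cS_\la$. For $\la\ge2$ we take $\psi_\la=\la^d\psi(\la\,\cdot)$ with $\hat\psi$ supported in an annulus, so that $\int\psi_\la=0$.

\subsubsection{Distances and rates}
For $\gamma\in[0,1]$ and $\theta>0$ let
\[
d_\gamma(X,X^n)=\sup_{\|g\|_\gamma\le1}|\E g(X_1)-\E g(X_1^n)|,\qquad
R_n(\theta)=\begin{cases}n^{-\theta/2},&\theta<2,\\ n^{-1}\log n,&\theta=2,\\ n^{-1},&\theta>2.\end{cases}
\]
Then $d_0$ is the total variation distance. The bounded Lipschitz distance $d_1$ is the one called Wasserstein in \cite{H}.

\subsubsection{Shorthands}
We put $h=1/n$ and $t_j=jh$; the \emph{grid} is $\{t_0,\dots,t_n\}$. The $\mathcal N(0,tI)$ density is $p_t$. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Ng$, and $f\asymp g$ if also $g\lesssim f$. The constants $N,c>0$ may change from line to line. They depend only on $d$, $K$ and the exponents involved.

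\section{Main Results}
For $\gamma\in[0,1]$ define
\[
s=\min(1+\alpha,\beta)\in(0,2),\qquad \nu=\min(\alpha,\beta,\gamma)\in[0,1).
\]

\begin{theorem}\label{main}
There is a constant $N=N(d,K,\alpha,\beta,\gamma)$ such that for all $g\in C^\gamma$ and $n\ge2$,
\[
|\E g(X_1)-\E g(X^n_1)|\le N\|g\|_\gamma\,R_n(s+\nu).
\]
\end{theorem}

If $a\in C^{1+\alpha}$, and so in particular in the setting of \cite{H}, this gives
\[
d_\alpha(X,X^n)\lesssim\begin{cases}n^{-1/2-\alpha},&\alpha<1/2,\\ n^{-1}\log n,&\alpha=1/2,\\ n^{-1},&\alpha>1/2,\end{cases}
\qquad\qquad d_0(X,X^n)\lesssim n^{-(1+\alpha)/2}.
\]
If $a$, $b$ and $g$ are all just $\alpha$-H\"older, it gives $n^{-\alpha}$, in place of the $n^{-\alpha/2}$ of \cite{MP}.

For $s+\nu>2$ we have the rate of the smooth case. In the remaining range the bound is attained.

\begin{theorem}\label{lower}
Let $s+\nu\le2$, and suppose that $d\ge2$ or $\gamma\le\alpha\wedge\beta$. There are $K,c,n_0>0$ such that for every $n\ge n_0$ one can find $b,\sigma$ satisfying Assumption \ref{ass} and $g$ with $\|g\|_\gamma\le K$ for which, with $x_0=0$,
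\[
\E g(X_1^n)-\E g(X_1)\ge c\,R_n(s+\nu).
\]
The following can be arranged at the same time.
\begin{enumerate}[(i)]
\item If $s\ne1$ and $\nu>0$, then $b$, $\sigma$ and $g$ do not depend on $n$.
\item If $\beta\ge1+\alpha$, then $\sigma=I$.
\item If $d\ge2$ and $\gamma\ge\alpha\wedge\beta$, then $g(x)$ is $\sin x_2$ or $\cos x_2$.
\end{enumerate}
\end{theorem}

In particular the Brownian rate of \cite{JM} is optimal, and the logarithm is necessary. By (iii), smoother test functions do not help when $d\ge2$. When $d=1$ they do.

\begin{theorem}\label{oned}
Let $d=1$ and $\beta=2$. Then for all $\gamma\in[0,1]$ and $n\ge2$,
\[
d_\gamma(X,X^n)\le NR_n(1+\alpha+\gamma).
\]
Moreover, already for bounded measurable drift,
\[
d_1(X,X^n)\le Nn^{-1}.
\]
If $\alpha+\gamma<1$, then for each large $n$ the first bound is attained, up to a constant, by $\sigma=1$ and a drift with $\|b\|_\alpha\lesssim1$.
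\end{theorem}

\begin{remark}
These theorems determine the worst-case error up to constants for all parameters when $d\ge2$. In the setting of \cite{H} they do so in every dimension for both distances considered there, $d_\alpha$ and $d_1$. For $d=1$ we do not claim optimality when $\beta<2$ and $\gamma>\alpha\wedge\beta$, nor that the logarithm in Theorem \ref{oned} is needed when $0<\alpha=1-\gamma<1/2$.
\end{remark}

\section{Reduction to quadrature estimates}
It suffices to prove the upper bounds when $a$, $b$ and $g$ are smooth with bounded derivatives. To see this, mollify $a$ and $b$. If $\alpha=0$, also alter the mollified drift in a shrinking neighbourhood of $x_0$, so that the value $b(x_0)$ is kept. Assumption \ref{ass} is preserved, the diffusion matrices converge uniformly, and the drifts converge almost everywhere. Hence the laws of the solutions converge weakly \cite[Section 11.3]{SV}. The joint densities of $(X^n_{t_1},\dots,X^n_{t_n})$ converge almost everywhere, and so in $L^1$. The bounds thus pass to the limit for smooth $g$. They extend to general $g$ by mollification; for $\gamma=0$, recall that smooth test functions determine the total variation distance. We assume smoothness from now on, except in Section \ref{sec:lower}.

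Let $P_t$ be the semigroup of $X$, with generator $L=\frac12a:\nabla^2+b\cdot\nabla$. Freezing the coefficients at $z\in\R^d$ gives
\[
L^z=\tfrac12a(z):\nabla^2+b(z)\cdot\nabla,\qquad Q^z_tf(x)=\E f(x+b(z)t+\sigma(z)W_t).
\]
Put $Q_tf(x)=Q_t^xf(x)$. The transition operators of the scheme are $P^n_{t_j}=(Q_h)^j$. We write
\[
u_t=P_tg,\qquad D_t=P^n_t-P_t,
\]
so that the weak error is $D_1g(x_0)$. For $t$ in the grid, It\^o's formula for $u_{t-r}(X^n_r)$ gives
\begin{equation}\label{rep}
D_tg=\int_0^tP^n_{\kappa(r)}\cE_{r-\kappa(r)}u_{t-r}\,dr,\qquad\text{where}\quad \cE_rf(x)=Q^x_r(L^x-L)f(x).
\end{equation}
Adding and subtracting $Lf$, we can also write
\begin{equation}\label{local}
\cE_rf=\tfrac12a:(Q_r-1)\nabla^2f+b\cdot(Q_r-1)\nabla f-(Q_r-1)Lf.
\end{equation}
We will insert $P^n=P+D$ in \eqref{rep}. The part containing $P$ is the quadrature error, which is bounded in Section \ref{sec:quad}. The part containing $D$ is handled by a Gronwall argument in Section \ref{sec:proof}.

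Since $\gamma$ is arbitrary, $\nu$ can be any number in $[0,\alpha\wedge\beta]$. In particular, all estimates below may be used with $\nu=0$. We set
\[
\eps=\tfrac14(\beta\wedge1),\qquad \nu'=(\nu-\eps)_+,\qquad \|f\|_*=\|f\|_{2+\nu-2\eps},\qquad w_\la=\la^{-s}(1\wedge h\la^2).
\]
Splitting the sum at $\la=\sqrt n$ and the integral at $r=t/2$, one finds
\begin{equation}\label{elem}
\sum_\la w_\la\la^{-\nu}\asymp R_n(s+\nu),\qquad
\int_0^t\la^2e^{-c\la^2(t-r)}r^{-q}\,dr\lesssim t^{-q}\quad(0\le q<1).
\end{equation}

\section{Some useful estimates}
\begin{lemma}[Schauder estimate]\label{schauder}
Let $\rho'\in[0,1]$, $\rho'\le\rho<2+(\alpha\wedge\beta)$ and $t\in(0,1]$. Then
\[
\|P_tg\|_\rho\le Nt^{-(\rho-\rho')/2}\|g\|_{\rho'}.
\]
In particular, $\|u_t\|_*\le Nt^{-1+\eps/2}\|g\|_{\nu'}$.
\end{lemma}
\begin{proof}
For uniformly elliptic operators with coefficients in $C^\eta$, $\eta\in(0,1)$, this estimate holds for all $0\le\rho'\le\rho\le2+\eta$; see \cite[Theorem 6.4.3]{LR}. This covers $\alpha>0$. It also covers the semigroup $P^0$ of $L^0=\frac12a:\nabla^2$ for $\rho\le2$. If $\alpha=0$, Duhamel's formula $u_t=P^0_tg+\int_0^tP^0_{t-r}(b\cdot\nabla u_r)\,dr$ gives
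\[
\|u_t\|_\rho\lesssim t^{-(\rho-\rho')/2}\|g\|_{\rho'}+\int_0^t(t-r)^{-\rho/2}\|u_r\|_1\,dr .
\]
The singular Gronwall lemma yields the case $\rho=1$. Inserting that case on the right gives all $\rho<2$.
\end{proof}

Let $G^A_t$ denote convolution with the law $\mathcal N(0,tA)$, where $A$ is symmetric, $A\ge K^{-1}I$, $|A|\le K$, and $t\le1$. Let $k$ be $\psi_\la$ or the kernel of $\Delta_\la$. Rescaling the Fourier integral and integrating by parts gives, for any fixed $m$,
\begin{equation}\label{kernel}
|\nabla^mG^A_tk(y)|\lesssim\la^{d+m}(1+\la|y|)^{-d-2}e^{-c\la^2t}.
\end{equation}
Since $\partial_{A_{ij}}G_t^A=\frac t2\partial_{ij}G_t^A$, it follows that
\begin{equation}\label{gauss}
\|\partial_A^l\nabla^mG_t^A\phi\|\lesssim(t\la^2)^l\la^me^{-c\la^2t}\|\phi\|,\qquad\phi\in\cS_\la .
\end{equation}

\begin{lemma}[Freezing the coefficients]\label{freeze}
Let $\ell\in(0,1]$, and suppose that $|k(y)|+\ell|\nabla k(y)|\le\ell^{-d}(1+|y|/\ell)^{-d-2}$. Then for all $z\in\R^d$,
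\[
\big|\big(k*(L-L^z)f\big)(z)\big|\le N\ell^\nu\|f\|_* .
\]
\end{lemma}
\begin{proof}
Let $\rho\in[\nu,1]$ and $\|\varphi\|_\rho\le1$, and put $q(y)=k(y)(\varphi(z-y)-\varphi(z))$. Then
\[
\|q\|_{L^1}\lesssim\ell^\rho,\qquad\|q(\cdot+v)-q\|_{L^1}\lesssim|v|^\rho .
\]
For $|v|>\ell$ the second bound follows from the first. For $|v|\le\ell$, the increments of the two factors of $q$ contribute $(|v|/\ell)\ell^\rho$ and $|v|^\rho$. Since $\int\psi_\mu=0$ for $\mu\ge2$, we obtain for $\phi\in\cS_\mu$
\[
|q*\phi(z)|\le\|q*\psi_\mu\|_{L^1}\|\phi\|\lesssim(\ell\wedge\mu^{-1})^\rho\|\phi\|\le\ell^\nu\mu^{\nu-\rho}\|\phi\| .
\]
Apply this with $(\varphi,\rho,\phi)=(a_{ij},4\eps,\partial_{ij}\Delta_\mu f)$ and $(b_i,\alpha,\partial_i\Delta_\mu f)$. As $1+\nu-\alpha\le1\le2+\nu-4\eps$, the total is at most $N\ell^\nu\sum_\mu\mu^{2+\nu-4\eps}\|\Delta_\mu f\|\lesssim\ell^\nu\|f\|_*$.
\end{proof}

\begin{corollary}
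Put $M_\la(f)=\la^2\|\Delta_\la f\|+\|\Delta_\la Lf\|$. For $0<r\le h$ and $t\in(0,1]$,
\begin{align}
\|\cE_ru_t\|&\le Nh^{\nu/2}t^{-1+\eps/2}\|g\|_{\nu'},\label{sup}\\
M_\la(u_t)&\le N\la^2e^{-c\la^2t}\|\Delta_\la g\|+N\la^{-\nu}t^{-1+\eps/2}\|g\|_{\nu'}.\label{block}
\end{align}
\end{corollary}
\begin{proof}
For \eqref{sup}, apply Lemma \ref{freeze} to the kernel of $Q_r^z$ with $\ell=\sqrt r$, and then Lemma \ref{schauder}. For \eqref{block}, start from
\[
\Delta_\la u_t(z)=Q^z_t\Delta_\la g(z)+\int_0^tQ^z_{t-r}\Delta_\la(L-L^z)u_r(z)\,dr .
\]
By \eqref{kernel}, the kernel of $Q_t^z\Delta_\la$ satisfies the hypothesis of Lemma \ref{freeze} with $\ell=1/\la$, up to a factor $Ne^{-c\la^2t}$. (The shift by $tb(z)$ costs a power of $1+\la t$, which the exponential absorbs.) Therefore
\[
\|\Delta_\la u_t\|\lesssim e^{-c\la^2t}\|\Delta_\la g\|+\la^{-\nu}\int_0^te^{-c\la^2(t-r)}\|u_r\|_*\,dr .
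\]
Writing $\Delta_\la Lu_t(z)=L^z\Delta_\la u_t(z)+\Delta_\la(L-L^z)u_t(z)$, we also get $\|\Delta_\la Lu_t\|\lesssim\la^2\|\Delta_\la u_t\|+\la^{-\nu}\|u_t\|_*$. Now use Lemma \ref{schauder} and \eqref{elem}.
\end{proof}

\section{Regularity of the law}
We show that the law of $X_t$ has $s$ derivatives in $L^1$, in the Besov sense. This will be applied to oscillating functions which also depend on a frozen point. For a function $F(z,x)$ write $\bar F(x)=F(x,x)$ and $[F]_\rho=\sup_x\|F(\cdot,x)\|_\rho$.

\begin{lemma}\label{diag}
Let $\rho\in[0,2)$ and $B\ge1$. Let $\pi$ be a probability measure such that $|\pi(\phi)|\le B\mu^{-\rho}\|\phi\|$ for all $\mu$ and $\phi\in\cS_\mu$. If $F(z,\cdot)\in\cS_\la$ for every $z$, then
\[
|\pi(\bar F)|\le NB\la^{-\rho}[F]_\rho .
\]
\end{lemma}
\begin{proof}
We may assume $\rho>0$, $\la\ge2$ and $[F]_\rho=1$. By duality, $\|\Delta_\mu\pi\|_{L^1}\lesssim B\mu^{-\rho}$, so $\pi$ has a density $q$. Put $\delta_\pm q(x)=q(x\pm y)-q(x)$. Bernstein's inequality gives
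\begin{align*}
\|\delta_\pm q\|_{L^1}&\lesssim B\sum_\mu(1\wedge\mu|y|)\mu^{-\rho}\lesssim B|y|^{\rho/2},\\
\|\delta_+q+\delta_-q\|_{L^1}&\lesssim B\sum_\mu(1\wedge\mu^2|y|^2)\mu^{-\rho}\lesssim B|y|^\rho .
\end{align*}
Similarly $\delta_\pm F(x)=F(x\pm y,x)-F(x,x)$ satisfies $|\delta_\pm F|\lesssim|y|^{\rho/2}$ and $|\delta_+F+\delta_-F|\lesssim|y|^\rho$. Now $F(z,\cdot)=\psi_\la*F(z,\cdot)$, and $\psi_\la$ is even with integral zero. Hence
\begin{align*}
\pi(\bar F)&=\iint\psi_\la(y)\,q(x+y)F(x+y,x)\,dx\,dy\\
&=\frac12\iint\psi_\la(y)\sum_\pm\big(\bar F\,\delta_\pm q+q\,\delta_\pm F+\delta_\pm q\,\delta_\pm F\big)(x)\,dx\,dy .
\end{align*}
This is bounded by $NB\int|\psi_\la(y)||y|^\rho\,dy\lesssim B\la^{-\rho}$.
\end{proof}

\begin{lemma}\label{law}
Let $\rho\in[0,s]$ and $t\in(0,1]$. If $F(z,\cdot)\in\cS_\la$ for every $z$, then
\[
\|P_t\bar F\|\le N(\la\sqrt t)^{-\rho}[F]_\rho .
\]
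\end{lemma}
\begin{proof}
By Lemma \ref{diag} it suffices to show that $\|P_t\phi\|\lesssim(\la\sqrt t)^{-\rho}$ for $\phi\in\cS_\la$ with $\|\phi\|=1$. As $\|P_t\phi\|\le1$, this bound for one $\rho$ implies it for all smaller ones.

The mollified matrix $\tilde a=p_{\la^{-2}}*a$ is uniformly elliptic, and
\[
\|\tilde a\|_s\lesssim1,\qquad\|a-\tilde a\|\lesssim\la^{-s},\qquad\|\nabla\tilde a\|\lesssim\la^{(1-s)_+},\qquad\|\nabla^2\tilde a\|\lesssim\la^{2-s}.
\]
Let $V_t(z,x)=G_t^{\tilde a(z)}\phi(x)$. Then $(L-\partial_t)\bar V_t=\bar U_t+\bar H_t$, where
\begin{align*}
U_t&=\tfrac12(a-\tilde a)(z):\nabla_x^2V_t+\tfrac12a(z):\nabla^2_zV_t+b(z)\cdot\nabla_zV_t,\\
H_t&=a(z):\nabla_z\nabla_xV_t+b(z)\cdot\nabla_xV_t .
\end{align*}
Consequently
\[
P_t\phi=\bar V_t+\int_0^tP_r(\bar U_{t-r}+\bar H_{t-r})\,dr .
\]
By \eqref{gauss} and the chain rule,
\[
|V_t|\lesssim e^{-c\la^2t},\qquad|U_t|\lesssim\la^{2-s}e^{-c\la^2t},\qquad|H_t|\lesssim\la^{2-(s\wedge1)}e^{-c\la^2t}.
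\]
So $\|P_t\phi\|\lesssim e^{-c\la^2t}+\la^{-(s\wedge1)}$, which proves the lemma for $\rho\le s\wedge1$.

If $s>1$, then $a$, $\tilde a$, $\nabla\tilde a$ and $b$ are bounded in $C^{s-1}$, so $[H_t]_{s-1}\lesssim\la e^{-c\la^2t}$. Also $H_t(z,\cdot)\in\cS_\la$. We apply the case $\rho=s-1$, which is already proved, to $H$. With \eqref{elem} this gives
\[
\|P_t\phi\|\lesssim e^{-c\la^2t}+\la^{-s}+\int_0^t(\la\sqrt r)^{1-s}\la e^{-c\la^2(t-r)}\,dr\lesssim(\la\sqrt t)^{-s}.\qedhere
\]
\end{proof}

\section{Quadrature estimates}\label{sec:quad}
\begin{lemma}\label{quad}
For $0<r\le h$ and $t\in(0,1]$ we have $\|P_t\cE_rf\|\le Nt^{-s/2}\sum_\la w_\la M_\la(f)$.
\end{lemma}
\begin{proof}
We first show that for $\rho\in[0,s]$, $\varphi\in C^\rho$ and $\phi\in\cS_\la$,
\begin{equation}\label{onestep}
\|P_t(\varphi\,(Q_r-1)\phi)\|\lesssim t^{-s/2}\la^{-\rho}(1\wedge h\la^2)\|\varphi\|_\rho\|\phi\| .
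\end{equation}
Let $\|\phi\|=1$. We have $(Q_r-1)\phi=\bar F_1+\bar F_2$ with
\[
F_1(z,x)=G_r^{a(z)}\phi(x)-\phi(x),\qquad F_2(z,x)=G_r^{a(z)}\phi(x+rb(z))-G^{a(z)}_r\phi(x).
\]
By \eqref{gauss}, the map $A\mapsto G_r^A\phi(x)-\phi(x)=\frac12\int_0^rA:\nabla^2G^A_\tau\phi(x)\,d\tau$ and its first two derivatives are $O(1\wedge r\la^2)$. The map $(A,v)\mapsto G_r^A\phi(x+rv)-G_r^A\phi(x)$ and its first derivatives are $O(r\la e^{-c\la^2r})$ for $|v|\le K$. Composing with $a$ and $b$, we get
\[
[F_1]_s\lesssim1\wedge h\la^2,\qquad[F_2]_{(s-1)_+}\lesssim\la^{-1}(1\wedge h\la^2).
\]
Now apply Lemma \ref{law} to $\varphi(z)F_1(z,x)$ with exponent $\rho$, and to $\varphi(z)F_2(z,x)$ with exponent $(\rho-1)_+$. This proves \eqref{onestep}.

In \eqref{local}, decompose $f$ and $Lf$ into dyadic blocks. Use \eqref{onestep} with $(\varphi,\rho,\phi)$ equal to
\[
(a_{ij},\,s,\,\partial_{ij}\Delta_\la f),\qquad(b_i,\,(s-1)_+,\,\partial_i\Delta_\la f),\qquad(1,\,s,\,\Delta_\la Lf).
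\]
Each of these contributes $O(t^{-s/2}w_\la M_\la(f))$, since $\la^{1-(s-1)_+}\le\la^{2-s}$.
\end{proof}

\begin{corollary}\label{quadcor}
Put $\Gamma(g)=\sum_\la w_\la\|\Delta_\la g\|+R_n(s+\nu)\|g\|_{\nu'}$. For $t\in[h,1]$,
\[
\int_h^t\|P_{\kappa(r)}\cE_{r-\kappa(r)}u_{t-r}\|\,dr\le Nt^{-s/2}\,\Gamma(g).
\]
\end{corollary}
\begin{proof}
We have $\kappa(r)\ge r/2$ for $r\ge h$. By \eqref{block} and \eqref{elem},
\[
\int_0^tr^{-s/2}M_\la(u_{t-r})\,dr\lesssim t^{-s/2}\big(\|\Delta_\la g\|+\la^{-\nu}\|g\|_{\nu'}\big).
\]
Multiply by $w_\la$, sum over $\la$, and use Lemma \ref{quad}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{main}]
We prove the following two bounds for all $t\ge h$ in the grid. Both will be needed again later.
\begin{align}
\|D_tg\|&\lesssim(h/t)^{s/2}\|g\|,\label{tv}\\
\|D_tg\|&\lesssim t^{-s/2}\,\Gamma(g)\lesssim t^{-s/2}R_n(s+\nu)\|g\|_\nu .\label{refined}
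\end{align}
The last inequality follows from \eqref{elem}, and the theorem is \eqref{refined} with $t=1$.

By \eqref{sup}, the interval $[0,h]$ contributes to \eqref{rep} at most
\[
Nh^{\nu/2}\|g\|_{\nu'}\int_0^h(t-r)^{-1+\eps/2}\,dr\lesssim h^{\nu/2}(h/t)\|g\|_{\nu'}\lesssim t^{-s/2}\,\Gamma(g).
\]
On $[h,t]$ write $P^n=P+D$, and let $e(t)=\sup_{\|f\|\le1}\|D_tf\|\le2$. Corollary \ref{quadcor} and \eqref{sup} give
\begin{equation}\label{gronwall}
\|D_tg\|\lesssim t^{-s/2}\,\Gamma(g)+h^{\nu/2}\|g\|_{\nu'}\int_h^te(\kappa(r))(t-r)^{-1+\eps/2}\,dr .
\end{equation}
First take $\nu=0$, so that $\Gamma(g)\lesssim h^{s/2}\|g\|$. For $B\ge1$ let $M$ be the maximum of $\exp(-Bt)(t/h)^{s/2}e(t)$ over the grid. By \eqref{gronwall} and the inequality $\exp(-x)\le x^{-\eps/4}$,
\[
M\lesssim1+MB^{-\eps/4}\sup_{t\le1}t^{s/2}\int_0^tr^{-s/2}(t-r)^{-1+\eps/4}\,dr\lesssim1+MB^{-\eps/4}.
\]
Choosing $B$ large gives $M\lesssim1$, which is \eqref{tv}. For general $\nu$, insert \eqref{tv} into \eqref{gronwall}. The last term is then $O(t^{-s/2}h^{(s+\nu)/2}\|g\|_{\nu'})$, and \eqref{refined} follows.
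\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}
Assume $s+\nu\le2$ and write $R=R_n(s+\nu)$. We use Lemmas \ref{schauder} and \ref{law} and the bounds \eqref{tv}, \eqref{refined}, which extend by approximation to the continuous data below. Choose a set $J$ of dyadic frequencies as follows.
\begin{itemize}
\item[(A)] If $s\ne1$ and $\nu>0$, let $J=\{\la:\la\ge\Lambda\}$. Here $\Lambda$ is a large dyadic number independent of $n$, and we consider $n\ge\Lambda^4$.
\item[(B)] Otherwise let $J=\{\Lambda\}$, where $\Lambda$ is the dyadic number in $[\sqrt n,2\sqrt n)$. In this case $s+\nu<2$.
\end{itemize}
Put $\delta=\Lambda^{-s}$ and, for $x\in\R$,
\[
\Phi(x)=\sum_{\mu\in J}\mu^{-s}\cos\mu x,\qquad f(x)=\sum_{\la\in J}\la^{-\nu}\cos\la x .
\]
Then $\|\Phi\|\lesssim\delta$ and $\|\Phi\|_s+\|f\|_\nu\lesssim1$; in case (A) this uses that $s$ and $\nu$ are not integers. We begin with the one-dimensional equation with $x_0=0$ and
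\begin{equation}\label{example}
(a,b)=(1,-\Phi'/2)\quad\text{if }\beta\ge1+\alpha,\qquad(a,b)=(1+\Phi,0)\quad\text{if }\beta<1+\alpha .
\end{equation}
For large $\Lambda$, Assumption \ref{ass} holds with a fixed $K$. No implicit constant in this section depends on $\Lambda$.

Let $e_\xi(x)=e^{i\xi x}$ and $\Psi(z)=1-z/(e^z-1)$. Note that $\Psi(z)\asymp1\wedge z$ for $z>0$.

\begin{lemma}\label{fourier}
Let $\eta_\la=\delta w_\la+R\la^{\nu'}$ in case (A), and $\eta_\la=\delta w_\la$ in case (B). If $\Lambda$ is large, then for $\la\in J$ and $t\ge2h$ in the grid,
\[
D_te_\la(0)=\tfrac12\la^{-s}\Psi(h\la^2/2)+O(t^{-s/2}\eta_\la).
\]
\end{lemma}
\begin{proof}
Put $z=h\la^2/2$, $\bar z=1\wedge z$ and $V=a-1-2ib/\la$. Then $w_\la\asymp\la^{-s}\bar z$, and
\[
Le_\la=-\tfrac12\la^2(1+V)e_\la,\qquad Q_he_\la=e^{-z(1+V)}e_\la .
\]
Let $m(t)=P_t(Ve_\la)(0)$ and $U=e^{-z}(e^{-zV}-1+zV)$. For $t<1$ in the grid we have, at the point $0$,
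\begin{equation}\label{rec}
\begin{aligned}
P_{t+h}e_\la&=e^{-z}P_te_\la-\tfrac12\la^2\int_0^he^{-\la^2(h-r)/2}m(t+r)\,dr,\\
P^n_{t+h}e_\la&=e^{-z}P^n_te_\la-ze^{-z}\big(m(t)+D_t(Ve_\la)\big)+P^n_t(Ue_\la).
\end{aligned}
\end{equation}
We estimate the terms on the right for $t\ge h$.

\emph{Terms linear in $V$.} Let $|\xi|\ge1$ with $|\xi|\asymp\mu$. Lemma \ref{law} gives $\|P_te_\xi\|\lesssim t^{-s/2}\mu^{-s}$. Used with exponents $s$ and $(s-1)_+$, it also gives $\|P_tLe_\xi\|\lesssim t^{-s/2}\mu^{2-s}$. Together with \eqref{refined}, this shows that for $r\le h$,
\[
\|D_te_\xi\|+\|P_{t+r}e_\xi-P_te_\xi\|\lesssim t^{-s/2}(w_\mu+R\mu^{\nu'}).
\]
The function $V$ is $i\Phi'/\la$ or $\Phi$. In both cases $Ve_\la=\sum_{\mu\in J}\sum_\pm c_{\pm\mu}e_{\la\pm\mu}$, where
\[
c_{-\la}=\tfrac12\la^{-s},\qquad\sum|c_{\pm\mu}|\lesssim\delta,\qquad|c_{\pm\mu}|\le\mu^{-\nu}.
\]
Apart from the constant term, all frequencies satisfy $|\la\pm\mu|\asymp\la\vee\mu$. It follows that
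\begin{equation}\label{lin}
m(t)=\tfrac12\la^{-s}+O(t^{-s/2}\delta\la^{-s}),\qquad\|D_t(Ve_\la)\|+|m(t+r)-m(t)|\lesssim t^{-s/2}\eta_\la .
\end{equation}
For the second bound, the terms with $\mu\le\la$ contribute $\delta(w_\la+R\la^{\nu'})$, and in case (B) we have $R\la^{\nu'}\lesssim w_\la$. Terms with $\mu>\la$ occur only in case (A). There $\nu'<\nu$, so they contribute $\sum_\mu\mu^{-\nu}(w_\mu+R\mu^{\nu'})\lesssim R$.

\emph{The term containing $U$.} Let $\rho=s-1$ if $V=i\Phi'/\la$, and $\rho=s$ if $V=\Phi$. Then $\|V\|\lesssim\delta$ and $\|V\|_\rho\lesssim\la^{\rho-s}$. The product estimate $\|FG\|_\rho\lesssim\|F\|\|G\|_\rho+\|F\|_\rho\|G\|$ gives $\|V^k\|_\rho\le(N\delta)^{k-1}\|V\|_\rho$. Summing the exponential series, we find for small $\delta$ that
\[
\|U\|+\la^{s-\rho}\|U\|_\rho\lesssim\delta z^2e^{-z/2}.
\]
By Lemma \ref{law}, \eqref{tv} and $h^{s/2}\asymp\la^{-s}z^{s/2}$,
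\begin{equation}\label{quadr}
\|P_t^n(Ue_\la)\|\lesssim t^{-s/2}\big(\la^{-\rho}\|U\|_\rho+h^{s/2}\|U\|\big)\lesssim t^{-s/2}\bar z\,\delta w_\la .
\end{equation}

\emph{The recursion.} Let $y_k=D_{t_k}e_\la(0)$. Subtract the two lines of \eqref{rec}, and use \eqref{lin}, \eqref{quadr} and $1-e^{-z}-ze^{-z}=(1-e^{-z})\Psi(z)\lesssim\bar z^2$. For $k\ge1$ this gives
\[
y_{k+1}=e^{-z}y_k+\tfrac12\la^{-s}(1-e^{-z})\Psi(z)+O(t_k^{-s/2}\bar z\,\eta_\la).
\]
From \eqref{rec} with $t=0$ we get $y_1=O(\delta\bar z)$. As in \eqref{elem}, $\sum_{j=1}^{k-1}\bar ze^{-z(k-1-j)}t_j^{-s/2}\lesssim t_k^{-s/2}$. Hence
\[
y_k=\tfrac12\la^{-s}\Psi(z)+O\big(e^{-z(k-1)}\delta\bar z\big)+O(t_k^{-s/2}\eta_\la),
\]
where we used $\la^{-s}\le\delta$. For $k\ge2$ we have $e^{-z(k-1)}\le e^{-\la^2t_k/4}\lesssim t_k^{-s/2}\la^{-s}$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
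Let $S=\frac12\sum_{\la\in J}\la^{-s-\nu}\Psi(h\la^2/2)$. Then $S\asymp R$. For the lower bound, keep one frequency $\la\asymp\sqrt n$ if $s+\nu<2$, and all $\la\in[n^{1/4},n^{1/2}]$ if $s+\nu=2$. On the other hand, $\sum_{\la\in J}\la^{-\nu}\eta_\la$ is $O((\delta+\Lambda^{\nu'-\nu})R)$ in case (A) and $O(\delta R)$ in case (B). Take real parts in Lemma \ref{fourier}, multiply by $\la^{-\nu}$ and sum. For large $\Lambda$ and $n$ we obtain
\begin{equation}\label{lb}
D_1f(0)\ge cR,\qquad\int_0^1D_{\kappa(t)}f(0)\,dt\ge cR .
\end{equation}
In the integral, the times $t<2h$ contribute only $O(h)=o(R)$.

If $\gamma\le\alpha\wedge\beta$, then $\nu=\gamma$. We use \eqref{example} for the first coordinate, let the other coordinates be independent Wiener processes, and take $g(x)=f(x_1)$.

Now let $d\ge2$ and $\nu=\alpha\wedge\beta$. Denote by $Y$ and $Y^n$ the solution and the scheme for \eqref{example}, and put
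\[
A=\int_0^1f(Y_t)\,dt,\qquad A_n=\int_0^1f(Y^n_{\kappa(t)})\,dt .
\]
We claim that, for large $n$,
\begin{equation}\label{moments}
\E A_n-\E A\ge cR,\qquad|\E A_n^k-\E A^k|\le k!\,N^kR\quad(k\ge1).
\end{equation}
Let $\rho=1+(s+\nu)/2\le2$ and $q=(s+2)/4<1$. Then $h^{\rho/2}=o(R)$, $\rho<2+\nu$ and $\rho-\nu\le2q$. Taylor's formula gives $\|P_rF-F\|\lesssim r^{\rho/2}\|F\|_\rho$. So if $t\ge2h$ and $|t-t'|\le h$, Lemma \ref{schauder} yields
\[
\|P_{t'}F-P_tF\|\lesssim h^{\rho/2}t^{-q}\|F\|_\nu .
\]
With \eqref{lb}, this proves the first claim in \eqref{moments}. With \eqref{refined}, it shows that for $t'$ in the grid and $|t-t'|\le h$,
\begin{equation}\label{swap}
\|P^n_{t'}F-P_tF\|\lesssim R\,t^{-q}\|F\|_\nu .
\end{equation}
This also holds for $t<2h$, because then both terms on the left are $F+O(h^{\nu/2}\|F\|_\nu)$. By the Markov property, with $r_0=0$,
\[
\E A^k=k!\int_{0<r_1<\dots<r_k<1}P_{r_1-r_0}\big(fP_{r_2-r_1}(f\cdots P_{r_k-r_{k-1}}f)\big)(0)\,dr .
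\]
The same formula holds for $\E A_n^k$ with the operators $P^n_{\kappa(r_j)-\kappa(r_{j-1})}$. Exchange the operators one at a time, keeping those of the scheme on the left. These are contractions in the supremum norm, while $\|fP_rF\|_\nu\le N\|F\|_\nu$. By \eqref{swap}, the $j$-th exchange costs at most $N^kR(r_j-r_{j-1})^{-q}$. This is integrable, and \eqref{moments} follows.

Let $Y$ be the first coordinate of $X$, and let $\omega>0$ be small. We take $\sigma$ diagonal and give the second coordinate the coefficients
\[
(a_{22},b_2)=(1,\ \omega f(x_1))\quad\text{if }\alpha\le\beta,\qquad(a_{22},b_2)=(1-2\omega f(x_1),\ 0)\quad\text{if }\beta<\alpha .
\]
The remaining coordinates are Wiener processes. Assumption \ref{ass} holds because $\|f\|_\nu\lesssim1$. Take $g(x)=\sin x_2$ in the first case and $g(x)=\cos x_2$ in the second. Conditioning on the first coordinate shows that $\E g(X_1)$ equals $e^{-1/2}\E\sin(\omega A)$ or $e^{-1/2}\E e^{\omega A}$, respectively. The same holds for the scheme with $A_n$ in place of $A$. Expanding in $\omega$ and using \eqref{moments},
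\[
\E g(X_1^n)-\E g(X_1)\ge(c\omega-N\omega^2)R .
\]
A small fixed $\omega$ gives the result. Properties (i)--(iii) hold by construction.
\end{proof}

\section{The one-dimensional case}
Let $d=1$ and $\beta=2$, with smooth data. We may take $\sigma=\sqrt a$. We first need some endpoint estimates.

\begin{lemma}\label{endpoint}
Let $\gamma\in[0,1]$, $\|g\|_\gamma\le1$ and $t\in(0,1]$. Then
\[
\|\partial_tu_t\|+\|u_t\|_2\le Nt^{-1+\gamma/2},\qquad\|\partial_t^ku_t\|_1\le Nt^{-k-(1-\gamma)/2}\quad(k=0,1,2).
\]
Moreover, $\|P_t(f')\|\le Nt^{-1/2}\|f\|$.
\end{lemma}
\begin{proof}
The case $k=0$ is in Lemma \ref{schauder}. The function $v_t=\partial_tu_t=Lu_t$ solves the same equation as $u$. Hence
\[
v_t=P^0_{t/4}L^0P^0_{t/4}u_{t/2}+P^0_{t/2}(bu'_{t/2})+\int_{t/2}^tP^0_{t-r}(bv_r')\,dr,
\]
and for $\rho=0,1$ we get
\[
\|v_t\|_\rho\lesssim t^{-1-(\rho-\gamma)/2}+\int_{t/2}^t(t-r)^{-\rho/2}\|v_r\|_1\,dr .
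\]
So the finite quantity $M=\sup_{t\le T}t^{(3-\gamma)/2}\|v_t\|_1$ satisfies $M\lesssim1+\sqrt T M$. For a small fixed $T$ this proves the case $k=1$ on $(0,T]$. For later times use $v_t=P_{t-T}v_T$. Taking $\rho=0$ now bounds $v_t$, and with it $u_t''=2(v_t-bu_t')/a$. For $k=2$, apply the case $k=1$, $\gamma=0$ to the initial condition $v_{t/2}$.

For the last claim, let $\chi\in L^1$ satisfy $\chi'=\delta_0-p_1$, where $\delta_0$ is the Dirac mass. Then $F=\chi*f$ has $\|F\|_1\lesssim\|f\|$ and $af'=2LF+O(\|f\|)$. The case $\gamma=1$ therefore gives $\|P_t(af')\|\lesssim t^{-1/2}\|f\|$. Apply this to $f/a$.
\end{proof}

From now on we regard all functions as functions of the Lamperti variable $y=\int_0^x\sigma^{-1}$, and convolutions are taken in $y$. A prime still means $d/dx$, while $\partial=d/dy=\sigma\,d/dx$. The norms $\|\cdot\|_\rho$, $\rho\le2$, in the two variables are equivalent. Let $\pi_t$ be the density in $y$ of the law of $X_t$, for any starting point. Lemma \ref{endpoint} gives
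\begin{equation}\label{bv}
\|P_t\partial f\|\lesssim t^{-1/2}\|f\|,\qquad\text{and hence}\qquad\|\pi_t(\cdot+w)-\pi_t\|_{L^1}\lesssim t^{-1/2}|w| .
\end{equation}
Call a function $m$ \emph{admissible} if it is odd, $\int|m|\lesssim\sqrt h$ and $\int|w\,m(w)|\,dw\lesssim h$. The second estimate of the next lemma is the cancellation which is special to $d=1$.

\begin{lemma}\label{odd}
For admissible $m$ and $t$ in the grid,
\begin{align*}
\|P_t^n(\varphi\,(m*F))\|&\le Nh(t+h)^{-1/2}\|\varphi\|_1\|F\|,\\
\|P_t^n(b\varphi\,(m*(bF)))\|&\le Nh(t+h)^{-1/2}\|\varphi\|_1\|F\|_1 .
\end{align*}
\end{lemma}
\begin{proof}
Normalise the norms on the right to be $1$. Both functions to which $P_t^n$ is applied are $O(\sqrt h)$. This settles $t=0$. For $t\ge h$ it allows us to replace $P^n_t$ by $P_t$, by \eqref{tv} and $s\ge1$. The function $q=\pi_t\varphi$ satisfies the second bound in \eqref{bv}. As $m$ is odd, the two quantities to be estimated are
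\begin{gather*}
\iint m(w)\big(q(y+w)-q(y)\big)F(y)\,dy\,dw,\\
\frac12\iint m(w)\,b(y+w)b(y)\big(q(y+w)F(y)-q(y)F(y+w)\big)\,dy\,dw .
\end{gather*}
Both are bounded by $Nt^{-1/2}\int|w\,m(w)|\,dw$.
\end{proof}

\begin{lemma}\label{decomp}
Let $0<r\le h$. There are an admissible $m$ and a signed measure $\cK$ of total variation $O(1)$ such that, for every smooth $f$,
\[
\cE_rf=b\,\big(m*(\sigma^{-1}Lf)\big)-(Q_h-1)\big(\cK*(bf')\big)+H,
\]
where $H$ is \emph{negligible}: $\|P_t^nH\|\le Nh(t+h)^{-1/2}\|f\|_2$ for all $t$ in the grid.
\end{lemma}
\begin{proof}
We have $Q_rF(y)=\int q_r(y,w)F(y+w)\,dw$, with
\[
q_r(y,w)=\frac{\sigma(y+w)}{\sigma(y)}\;p_r\Big(\frac{x(y+w)-x(y)-rb(y)}{\sigma(y)}\Big).
\]
The first factor is $1+\sigma'w+O(w^2)$. The argument of $p_r$ is $w+\frac12\sigma'w^2-rb/\sigma+O(|w|^3)$, and also $w+O(w^2+r)$. Every point between $w$ and this argument has modulus at least $c|w|-Nr$. Taylor's formula thus gives
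\[
q_r(y,w)=p_r(w)\Big(1+\sigma'(y)\Big(w-\frac{w^3}{2r}\Big)+\frac{b(y)}{\sigma(y)}w\Big)+O\big(r\,p_{Nr}(w)\big).
\]
In particular $|q_r-p_r|\lesssim\sqrt r\,p_{Nr}$, and there are admissible $m_r^1,m_r^2$ with
\begin{equation}\label{expand}
Q_rF=p_r*F+\sigma'\,(m_r^1*F)+b\sigma^{-1}(m^2_r*F)+O(h\|F\|).
\end{equation}
We treat in turn the three terms of
\begin{equation}\label{three}
\cE_rf=\frac12\int q_r(y,w)\big(a(y)-a(y+w)\big)f''(y+w)\,dw+b\,(Q_r-1)f'-(Q_r-1)(bf').
\end{equation}

The first term is $\frac12(\partial a)\,(m^0*f'')+O(h\|f\|_2)$, with $m^0(w)=wp_r(w)$. It is negligible by Lemma \ref{odd}.

Next, $(Q_r-1)f'=(p_r-\delta_0)*f'+O(h\|f\|_2)$. We have $p_r-\delta_0=\frac12\partial m$ for the admissible function $m(w)=-2\operatorname{sgn}(w)\int_{|w|}^\infty p_r$. Also $\frac12\partial f'=\sigma^{-1}(Lf-bf')$. So the second term is
\[
b\,\big(m*(\sigma^{-1}Lf)\big)-b\,\big(m*(b\sigma^{-1}f')\big)+O(h\|f\|_2),
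\]
and its middle part is negligible by the second estimate of Lemma \ref{odd}.

Finally, define $\cK$ by
\[
\hat\cK(\xi)=\frac{1-e^{-r\xi^2/2}}{1-e^{-h\xi^2/2}}=1-e^{-r\xi^2/2}+\frac{1-e^{-r\xi^2/2}}{e^{h\xi^2/2}-1}.
\]
The last fraction is a Schwartz function of $\sqrt h\,\xi$, uniformly in $r/h\in(0,1]$. Hence $\cK$ is an even measure with total variation $O(1)$ and first absolute moment $O(\sqrt h)$. The functions $\tilde m^i=m^i_r-m^i_h*\cK$ are therefore admissible. Since $p_r-\delta_0=(p_h-\delta_0)*\cK$, formula \eqref{expand} gives
\[
(Q_r-1)(bf')-(Q_h-1)(\cK*(bf'))=\sigma'\,\big(\tilde m^1*(bf')\big)+b\sigma^{-1}\big(\tilde m^2*(bf')\big)+O(h\|f\|_2).
\]
The right-hand side is negligible by Lemma \ref{odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oned}]
Let $\|g\|_\gamma\le1$ and $\theta=1+\alpha+\gamma$. The case $\gamma=0$ is in Theorem \ref{main}, so let $\gamma>0$. For $r\in(0,h)$ put $f_j=u_{1-t_j-r}$. By \eqref{rep},
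\[
D_1g=\int_0^h\sum_{j=0}^{n-1}P^n_{t_j}\cE_rf_j\,dr .
\]
By Lemma \ref{endpoint}, negligible terms contribute in total at most $Nh\int_0^1t^{-1/2}(1-t)^{-1+\gamma/2}dt\lesssim h$.

For $j=n-1$ we use \eqref{three}. Its first term is negligible. The other two add up to $bQ_rf_j'-Q_r(bf_j')=O(h^{\alpha/2}\|f_j\|_1)$, which contributes $O(h^{\theta/2})$ after integration in $r$.

For $j\le n-2$ we fix $r$ and use Lemma \ref{decomp}. Define
\[
\cA_1v=h^{-1}b\,\big(m*(\sigma^{-1}v)\big),\qquad\cA_2v=\cK*(bv'),\qquad\tilde v_j=hLf_j,\qquad v_j=f_{j-1}-f_j .
\]
Then $\|\cA_iv\|\lesssim\|b\|\|v\|_1$ for $i=1,2$. Summing by parts, and using $f_{n-2}=f_0-\sum_{j=1}^{n-2}v_j$ and $\|f_0\|_1+\|\tilde v_0\|_1\lesssim1$, we get
\[
\sum_{j=0}^{n-2}\Big(P^n_{t_j}\cA_1\tilde v_j-(P^n_{t_{j+1}}-P^n_{t_j})\cA_2f_j\Big)=O(1)+\Sigma,
\]
where
\[
\Sigma=\sum_{j=1}^{n-2}\Big(P^n_{t_j}\cA_1\tilde v_j-(P^n_{t_j}-P^n_{1-h})\cA_2v_j\Big).
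\]
Thus $\|D_1g\|\lesssim h+h^{\theta/2}+h\sup_r\|\Sigma\|$. With $\tau_j=1-t_j$, Lemma \ref{endpoint} shows that $v=v_j$ and $v=\tilde v_j$ both satisfy
\begin{equation}\label{vj}
\|v\|\lesssim h\tau_j^{-1+\gamma/2},\qquad\|v\|_1\lesssim h\tau_j^{-3/2+\gamma/2}.
\end{equation}

\emph{The first bound.} We claim that for $t\ge h$ in the grid and $\ell\in[\sqrt h,1]$,
\begin{equation}\label{interp}
\|P_t^n\cA_iv\|\lesssim t^{-1/2}\big(\ell^\alpha\|v\|_1+\ell^{\alpha-1}\|v\|\big).
\end{equation}
Let $\tilde b$ be a mollification of $b$ at scale $\ell$, so that $\|b-\tilde b\|\lesssim\ell^\alpha$ and $\|\tilde b\|_1\lesssim\ell^{\alpha-1}$. Replacing $b$ by $\tilde b$ in $\cA_i$ costs $O(\ell^\alpha\|v\|_1)$. For $i=1$ the claim then follows from the first estimate of Lemma \ref{odd}. For $i=2$ we also replace $P_t^n$ by $P_t$, which by \eqref{tv} costs $O((h/t)^{1/2}\|v\|_1)$. We then write $\tilde bv'=\partial(\tilde bv/\sigma)-v\,\partial(\tilde b/\sigma)$ and use \eqref{bv}. This proves \eqref{interp}.

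Taking $\ell=\sqrt{\tau_j}$ and using \eqref{vj}, we conclude that
\[
\|\Sigma\|\lesssim\sum_{j=1}^{n-2}h\,t_j^{-1/2}\tau_j^{-2+\theta/2}\lesssim h^{-1}R_n(\theta).
\]

\emph{The second bound.} Let $\gamma=1$. Lemma \ref{endpoint} gives $\|\tilde v_j-v_j\|_1\lesssim h^2\tau_j^{-2}$, and these bounds have sum $O(1)$. Since $\sum_jv_j=f_0-f_{n-2}$, it follows that $\|\sum_j\tilde v_j\|_1\lesssim1$. Therefore
\[
\Sigma=O(1)+\sum_{j=1}^{n-2}(P^n_{t_j}-P^n_{1-h})(\cA_1\tilde v_j-\cA_2v_j).
\]
We have $\|(P^n_{t_j}-P^n_{1-h})F\|\lesssim\sqrt{\tau_j}\,\|F\|$. This is trivial for $t_j<1/2$. Otherwise it follows from \eqref{tv} and the bound $\|\partial_tP_tF\|\lesssim t^{-1}\|F\|$ of Lemma \ref{endpoint}. By \eqref{vj}, $\|\Sigma\|\lesssim1+\sum_jh\tau_j^{-1/2}\lesssim1$, and so $\|D_1g\|\lesssim h$.

\emph{Sharpness.} Apply Lemma \ref{fourier} with $s=1+\alpha$ and $\nu=0$, which is case (B). The function $g(x)=\Lambda^{-\gamma}\cos\Lambda x$ satisfies $\|g\|_\gamma\lesssim1$, and $D_1g(0)\ge c\,n^{-(1+\alpha+\gamma)/2}$ for large $n$.
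\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BT} V.~Bally and D.~Talay. The law of the Euler scheme for stochastic differential equations I. \emph{Probab. Theory Related Fields} 104 (1996), 43--60.
\bibitem{BJ} O.~Bencheikh and B.~Jourdain. Convergence in total variation of the Euler--Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. \emph{SIAM J. Numer. Anal.} 60 (2022). arXiv:2005.09354.
\bibitem{DR} A.~Debussche and M.~Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158 (2014), 575--596.
\bibitem{EMY} S.~Ellinger, T.~M\"uller-Gronbach and L.~Yaroslavtseva. Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity using a Weierstra\ss{} scale. arXiv:2504.20728.
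\bibitem{FM} M.~Fitoussi and S.~Menozzi. Weak error on the densities for the Euler scheme of stable additive SDEs with H\"older drift. arXiv:2410.10250.
\bibitem{H} T.~Holland. On the weak rate of convergence for the Euler--Maruyama scheme with H\"older drift. \emph{Stochastic Process. Appl.} 174 (2024). arXiv:2206.12830.
\bibitem{JM} B.~Jourdain and S.~Menozzi. Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift! arXiv:2604.20323.
\bibitem{KM} V.~Konakov and S.~Menozzi. Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. \emph{Electron. J. Probab.} 22 (2017). arXiv:1604.00771.
\bibitem{LR} L.~Lorenzi and A.~Rhandi. \emph{Semigroups of Bounded Operators and Second-Order Elliptic and Parabolic Partial Differential Equations}. CRC Press, 2021.
\bibitem{MP} R.~Mikulevi\v{c}ius and E.~Platen. Rate of convergence of the Euler approximation for diffusion processes. \emph{Math. Nachr.} 151 (1991), 233--239.
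\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.
\end{thebibliography}
\end{document}
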